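\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ehr}{\operatorname{ehr}}
\newcommand{\Dq}{\Delta_{(1,q)}}

\title{Ehrhart positivity for two-supported\\ weighted projective space simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
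For a vector $q$ of positive integers, let $\Dq$ be the convex hull of $-q$ and the standard basis vectors. Braun and Liu conjectured that $\Dq$ is Ehrhart positive whenever $q$ has two distinct entries. Earlier results cover reflexive families whose $h^*$-polynomials have all their roots on the unit circle. We prove the conjecture in every dimension, for arbitrary entries and multiplicities, without assuming reflexivity. The statement does not extend to three distinct entries.
\end{abstract}

\section{Introduction}

Let $P\subset\R^d$ be a $d$-dimensional polytope with vertices in $\Z^d$. By a theorem of Ehrhart~\cite{Ehrhart}, the function
\[
 \ehr_P(t)=|tP\cap\Z^d|
\]
agrees on the nonnegative integers with a polynomial of degree $d$, and $\ehr_P(0)=1$. The expansion
\begin{equation}\label{eq:hstar}
 \ehr_P(t)=\sum_{w=0}^{d}h^*_w\binom{t+d-w}{d}
\end{equation}
defines the \emph{$h^*$-polynomial} $h^*(z)=\sum_wh^*_wz^w$ of $P$. We refer to \cite{BeckRobins} for background.

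One calls $P$ \emph{Ehrhart positive} when each of $1,t,\ldots,t^d$ has a positive coefficient in $\ehr_P(t)$. The numbers $h^*_w$ are nonnegative, but the binomial in \eqref{eq:hstar} has negative coefficients as soon as $w\geq2$. Positivity therefore depends on how the $h^*_w$ are distributed. It holds for hypersimplices~\cite{FerroniHyper}, for marked order polytopes of skew shapes~\cite{JochemkoMenon}, and for integral polypositroids~\cite{LiShao}. It fails for some matroid base polytopes~\cite{FerroniMatroids}, and Reeve's examples~\cite{Reeve} show that it already fails for tetrahedra. The survey \cite{LiuSurvey} describes many further families.

Our subject is a family of simplices. For $q=(q_1,\ldots,q_d)\in\Z_{>0}^d$, set
\[
 \Dq=\operatorname{conv}\{\mathbf e_1,\ldots,\mathbf e_d,-q\}\subset\R^d.
\]
The origin is an interior point, and the cones over the proper faces form the fan of the weighted projective space $\mathbb P(1,q_1,\ldots,q_d)$. The normalized volume is $N=1+q_1+\cdots+q_d$. The simplex is reflexive exactly when every $q_i$ divides $N$~\cite{Conrads}. Braun, Davis, and Solus~\cite{BDS} proved that, for every $q$,
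\begin{equation}\label{eq:bds}
 h^*(z)=\sum_{j=0}^{N-1}z^{\,j-\sum_{i=1}^d\lfloor jq_i/N\rfloor}.
\end{equation}
Following them, we say that $q$ is \emph{supported on two integers} if, up to order,
\[
 q=(a^x,b^y)=(\underbrace{a,\ldots,a}_{x},\underbrace{b,\ldots,b}_{y}).
\]
This class contains Payne's reflexive simplices with nonunimodal $h^*$-polynomials~\cite{Payne}. Its integer decomposition property and its triangulations are studied in \cite{BDS,BraunHanely}. Computer experiments led to the following conjecture.

\begin{conjecture}[{Braun--Liu; \cite[Section~6]{BraunLiu}}]\label{conj}
If $q$ is supported on two integers, then $\Dq$ is Ehrhart positive.
\end{conjecture}

Liu and Solus~\cite{LiuSolus} proved this for Payne's simplices. Braun and Liu~\cite[Section~4]{BraunLiu} treated further families, with entries $(1,a)$ or $(a,ka-1)$. In these cases $h^*(z)$ has degree $d$ and all its roots lie on the unit circle. A theorem of Rodriguez-Villegas~\cite{RV} then places the roots of the Ehrhart polynomial on the line $\operatorname{Re}t=-1/2$. That argument applies only to reflexive polytopes, so it reaches finitely many simplices in each dimension.

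We prove Conjecture~\ref{conj} in full.

\begin{theorem}\label{thm:main}
Let $q\in\Z_{>0}^d$ have at most two distinct entries. Then
\[
 [t^k]\ehr_{\Dq}(t)>0\qquad\text{for }0\leq k\leq d.
\]
\end{theorem}

Two features of the statement affect the proof; see Remarks~\ref{rem:tight} and~\ref{rem:three}. In every odd dimension $d\geq3$ there are two-supported simplices of unbounded volume whose linear coefficients stay bounded, so some estimates must be exact to leading order. Also, three distinct entries can give a negative coefficient already for $d=3$.

Besides \eqref{eq:bds}, we use Hibi's lower bound theorem~\cite{Hibi}. Together with the elementary inequality $h_d^*\leq h_1^*$, it says that a lattice $d$-polytope with an interior lattice point satisfies
\begin{equation}\label{eq:hibi}
 h_d^*\leq h_1^*\leq h_w^*\qquad(1\leq w\leq d-1).
\end{equation}

The remaining sections are arranged as follows. Section~\ref{sec:blocks} writes $h^*(z)$ in terms of two block polynomials, separates the two parities of the Ehrhart polynomial, and begins a running example. Section~\ref{sec:intervals} bounds the coefficients of a block in terms of its first coefficient, and describes the blocks for which this bound fails. Section~\ref{sec:transfer} builds the Ehrhart polynomial by a transfer recursion and turns growth bounds into coefficientwise inequalities. Section~\ref{sec:proof} combines these results.

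\section{The $h^*$-polynomial of a two-supported simplex}\label{sec:blocks}

Fix positive integers $a,b,x,y$, where $a=b$ is allowed. Put
\[
 q=(a^x,b^y),\qquad d=x+y,\qquad N=1+ax+by,\qquad g=\gcd(a,b).
\]
We write $[n]_z=1+z+\cdots+z^{n-1}$, and $\{f\}$ for the fractional part of $f$. The coefficient of $z^w$ in a polynomial $F(z)$ is denoted by $F_w$.

Let $f$ range over the elements of $\frac1b\Z\cap(0,1)$ with $af\notin\Z$, and define
\[
 A^-(z)=\sum_fz^{\lceil f+x\{af\}\rceil},\qquad
 A^+(z)=\sum_fz^{\lfloor f+x\{af\}\rfloor+1},\qquad
 A=\frac{A^-+A^+}2.
\]
Let $A^0$ consist of the terms of $A^-$ for which $f+x\{af\}$ is an integer. Thus $A^--A^+=(1-z)A^0$. Interchanging $(a,x)$ and $(b,y)$ defines $B^\pm$, $B$, and $B^0$. We call $A$ and $B$ the \emph{blocks} of $q$. The substitution $f\mapsto1-f$ replaces $f+x\{af\}$ by $x+1-(f+x\{af\})$. Hence $A$ is supported in degrees $1,\ldots,x+1$, the polynomial $A^0$ is supported in degrees $1,\ldots,x$, and
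\begin{equation}\label{eq:symmetry}
 A_w=A_{x+2-w},\qquad A^0_w=A^0_{x+1-w}.
\end{equation}

The next formula is a form of the usual decomposition of $h^*$ along the cones over the boundary; compare~\cite{Payne}. We derive it directly.

\begin{lemma}\label{lem:blocks}
The $h^*$-polynomial of $\Dq$ is
\[
 h^*(z)=1+gz[d]_z+[y]_zA^-(z)+[x]_zB^-(z).
\]
\end{lemma}

\begin{proof}
For $0\leq f\leq1$, set
\[
 W(f)=\lceil Nf\rceil-x\lfloor af\rfloor-y\lfloor bf\rfloor
     =\lceil f+x\{af\}+y\{bf\}\rceil.
\]
Then $W(0)=0$, $W(1)=1$, and \eqref{eq:bds} reads $h^*(z)=\sum_{j=0}^{N-1}z^{W(j/N)}$. The step function $W$ rises by one immediately after each point $j/N$. Its left limit at $f$ exceeds $W(f)$ by
$J(f)=x\mathbf1_{af\in\Z}+y\mathbf1_{bf\in\Z}$, and it has no other jumps. Adding the jumps of $z^W$ gives
\[
 z-1=(z-1)h^*(z)-\sum_{0<f\leq1}z^{W(f)}\bigl(z^{J(f)}-1\bigr).
\]
There are $g$ points $f\in(0,1]$ with $af,bf\in\Z$, and they have $W(f)=1$ and $J(f)=d$. After division by $z-1$, the points with only $bf\in\Z$ contribute $[y]_zA^-$. Those with only $af\in\Z$ contribute $[x]_zB^-$.
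\end{proof}

\begin{definition}
Let $D\geq1$ and $\nu=\lfloor(D+1)/2\rfloor$. A real polynomial $F(z)=\sum_{w=0}^{D+1}F_wz^w$ is \emph{$D$-symmetric} if $F_w=F_{D+1-w}$. Its \emph{binomial transform} is
\[
 L_D(F)=\sum_{w=0}^{D+1}F_w\binom{t+D-w}{D}.
\]
Replacing $t$ by $-t$ exchanges the terms $w$ and $D+1-w$ up to the sign $(-1)^D$. So only the powers $t^k$ with $k\equiv D\pmod2$ occur in $L_D(F)$. We call $F$ \emph{admissible} if all such powers with $1\leq k\leq D$ have positive coefficients. We say that $F$ has \emph{slope at most $\Lambda$} if $F_1>0$ and
\[
 F_1\leq F_{w+1}\leq F_w+\Lambda F_1\qquad(1\leq w<\nu).
\]
\end{definition}

By \eqref{eq:symmetry}, the polynomials
\begin{align}
 C(z)&=\tfrac12(1+z^{d+1})+gz[d]_z+[y]_zA(z)+[x]_zB(z),\label{eq:C}\\
 \widetilde C(z)&=[d+1]_z+[y]_zA^0(z)+[x]_zB^0(z)\notag
\end{align}
are $d$-symmetric and $(d-1)$-symmetric, respectively. The second is the boundary part in Stapledon's decomposition of $h^*$~\cite{Stapledon}.

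\begin{proposition}\label{prop:parity}
We have
\[
 \ehr_{\Dq}(t)=L_d(C)+\tfrac12L_{d-1}(\widetilde C).
\]
The polynomial $\widetilde C$ has slope at most $2$. The polynomial $C$ satisfies $C_1=g+A_1+B_1$ and
\begin{equation}\label{eq:increments}
 C_1\leq C_{w+1}\leq C_w+A_{w+1}+B_{w+1}\qquad(1\leq w<d).
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:blocks} gives $h^*=C+\frac12(1-z)\widetilde C$. The first assertion follows from \eqref{eq:hstar} and Pascal's rule. The second summand is antisymmetric under $w\mapsto d+1-w$, so $C_w=(h^*_w+h^*_{d+1-w})/2$. The lower bound in \eqref{eq:increments} now follows from \eqref{eq:hibi}. The upper bound follows from \eqref{eq:C}.

For $\widetilde C$, put $n=\gcd(b,1+ax)$, which is coprime to $a$. The terms of $A^0$ come from $f\in\frac1n\Z\cap(0,1)$. For these $f$, the number $\{af\}$ runs through $k/n$ with $1\leq k<n$, and the exponent is $w$ exactly when $w-1<xk/n<w$. Thus $A^0_w$ counts the integers in an open interval of length $n/x$, and $A^0_1=\lceil n/x\rceil-1$. Consequently
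\begin{equation}\label{eq:A0}
 A^0_1\leq A^0_w\leq A^0_1+1\qquad(1\leq w\leq x),
\end{equation}
and similarly for $B^0$. In each degree $1,\ldots,d-1$, the coefficient of $[y]_zA^0$ includes at least one of $A^0_1,\ldots,A^0_x$. The same holds for $[x]_zB^0$. In these degrees, therefore, $\widetilde C_w\geq1+A^0_1+B^0_1=\widetilde C_1$, and each increment is at most $A_1^0+B_1^0+2\leq2\widetilde C_1$.
\end{proof}

Theorem~\ref{thm:main} amounts to the admissibility of $C$ and $\widetilde C$.

\begin{example}\label{ex:run}
Let $q=(7,7,8,8,8)$, so that $(a,x)=(7,2)$, $(b,y)=(8,3)$, and $N=39$. For $f=j/8$ we have $f+2\{7f\}=2-f$. For $f=j/7$ we have $f+3\{8f\}=4f$. Hence $A^0=B^0=0$ and
\[
 A=7z^2,\qquad B=z+2z^2+2z^3+z^4.
\]
The coefficient sequence of $C$ is $(\frac12,2,11,12,11,2,\frac12)$, and $\widetilde C=[6]_z$.
\end{example}

\section{Integer points in intervals and block inequalities}\label{sec:intervals}

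\subsection{A group of intervals}

Consider the abelian group
\[
 G=\bigl\{(\theta,\ell)\in(\tfrac1b\Z/\Z)\times\R:\ \ell/x\equiv a\theta\pmod1\bigr\}.
\]
The \emph{level} of $(\theta,\ell)$ is $b\ell/(gx)$. The level is a homomorphism of $G$ onto $\Z$, and each level contains $g$ elements. To an element $u=(\theta,\ell)$ of positive level we attach the intervals
\[
 I^-(u)=(\theta,\theta+\ell),\qquad I^+(u)=(\theta,\theta+\ell].
\]
They are defined up to integer translation, and $I^\pm(u+u')=I^\pm(u)+I^\pm(u')$. Let $n^\pm(u)$ be the number of integers in $I^\pm(u)$.

The elements with $0<\ell<x$ are the pairs $(f,x\{af\})$ used to define $A^\pm$. Therefore
\begin{equation}\label{eq:count}
 A^\pm_w=|\{u=(\theta,\ell)\in G:\ 0<\ell<x,\ n^\pm(u)=w-1\}|.
\end{equation}
In the next two lemmas one sign is fixed, and we write $I$ and $n$ for $I^\pm$ and $n^\pm$.

\begin{lemma}\label{lem:cosets}
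If an element $v$ of level $K\geq1$ has $n(v)\geq2$, then $A^\pm_w\leq gK$ for all $w$.
\end{lemma}

\begin{proof}
The interval $I(v)$ contains $[i,i+1]$ for some integer $i$. For $u$ of positive level, $I(u+v)$ therefore contains an integer translate of $I(u)+[0,1]$. This interval has $n(u)+1$ integer points. Thus $n$ is injective on the elements of positive level in each coset of $\Z v$. There are $gK$ cosets.
\end{proof}

When $g=1$, the levels with $n\geq1$ are the nonzero elements of a proportionally modular numerical semigroup, in the sense of~\cite{Rosales}. The following proof adapts the classical pairing $k\leftrightarrow k_0-k$ that bounds the number of gaps of a numerical semigroup from below~\cite{RosalesBook}.

\begin{lemma}\label{lem:pairing}
Let $x\geq2$. Suppose that $g\geq2$, or that $g=1$ and the element of level one has $n=0$. Then $A^\pm_w\leq4A^\pm_1+2g$ for all $w$.
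\end{lemma}

\begin{proof}
Let $K$ be the least positive level containing an element with $n\geq2$. By Lemma~\ref{lem:cosets}, it suffices to prove $gK\leq4A_1^\pm+2g$. Call an element of positive level a \emph{gap} if $n=0$. A gap has $\ell\leq1<x$, so $A_1^\pm$ is the total number of gaps.

Let $U$ be the set of elements in levels $1,\ldots,K-1$ that are not gaps. If $U$ is empty, then $A_1^\pm\geq g(K-1)$, and we are done. Otherwise, for $u=(\theta,\ell)\in U$, write the unique integer of $I(u)$ as $\theta+\eta(u)\ell$. Let $\eta$ be the maximum of $\eta(u)$ on $U$, and put
\[
 G_0=\{(\theta,\ell)\in G:\theta+\eta\ell\in\Z\}.
\]
The level is injective on this nonzero subgroup, so $G_0$ is generated by an element of some level $k$ with $1\leq k<K$. No element of $G_0$ is a gap. The hypothesis therefore gives $gk\geq2$.

Choose $j\geq1$ with $jk<K\leq(j+1)k$, and let $u_0\in G_0$ have level $jk$. Then $u_0\in U$ and $\eta(u_0)=\eta$. Suppose that $u$ and $u_0-u$ both lie in $U$. The sum of their integer points is the unique integer point of $I(u_0)$. Hence $\eta$ is an average of $\eta(u)$ and $\eta(u_0-u)$ with positive weights. By maximality, both elements belong to $G_0$.

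The levels $1,\ldots,jk-1$ contain $g(jk-1)-(j-1)$ elements outside $G_0$. The involution $u\mapsto u_0-u$ permutes them, and we have just shown that each orbit contains a gap. It follows that
\[
 4A_1^\pm+2g\geq2gjk-2(j-1)=g(j+1)k+(j-1)(gk-2)\geq gK.\qedhere
\]
\end{proof}

\subsection{Exceptional blocks}

\begin{definition}
The block $A$ is \emph{regular} if $A_w\leq4A_1+2g$ for all $w$, and \emph{exceptional} otherwise. The same terms apply to $B$.
\end{definition}

If both blocks are regular, then $A_w+B_w\leq4C_1$. By \eqref{eq:increments}, $C$ then has slope at most $4$. An exceptional block can be described explicitly.

\begin{lemma}\label{lem:exceptional}
Suppose that $A$ is exceptional. Then $g=1$ and $x\geq2$. Let $c,e$ be the positive integers with $1+ac=be$ and $c\leq b$. There is an integer $m\geq2$ with $m<b/c$ and $m\leq a/e$ such that
\[
 A_1=0,\qquad A_2\geq m,\qquad A_w\leq m+1\ \text{ for all }w,
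\]
and $A_w+A_{w+1}\geq m$ for $2\leq w<x$.
\end{lemma}

\begin{proof}
If $x=1$, then $A=A_1(z+z^2)$ is regular. So $x\geq2$. By Lemma~\ref{lem:pairing}, $g=1$ and the element of level one has $n^+\geq1$. The interval of level $k$ has endpoints $-kc/b$ and $k(x-c)/b$. Hence $c\leq x$.

If $c=x$, then $b$ divides $1+ax$, so $A^-=A^0$ and $A^+=zA^0$. By \eqref{eq:A0} we get $A_w\leq A_1^0+1=2A_1+1$, a contradiction. Therefore $c<x$, and at level $k$
\[
 n^-=\Bigl\lceil\frac{kc}b\Bigr\rceil+\Bigl\lceil\frac{k(x-c)}b\Bigr\rceil-1,
 \qquad
 n^+=\Bigl\lceil\frac{kc}b\Bigr\rceil+\Bigl\lfloor\frac{k(x-c)}b\Bigr\rfloor.
\]
The levels counted in \eqref{eq:count} are $1,\ldots,b-1$. Both counts are positive, so $A_1=0$.

Put $T=b/\max\{c,x-c\}$ and $m=\lceil T\rceil-1$. In each formula, both rounded terms are nondecreasing in $k$, and the level sets of one of them are half-open intervals of length $T$. This gives $A_w\leq m+1$. Since $A$ is exceptional, $m\geq2$.

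List the positive multiples of $b/c$ and of $b/(x-c)$ together as $\xi_1\leq\xi_2\leq\cdots$, counting common multiples twice, and put $\xi_0=0$. Then $\xi_1=T$ and $\xi_{x-1}=b$. At level $k$,
\[
 |\{i\geq1:\xi_i<k\}|\leq n^\pm-1\leq|\{i\geq1:\xi_i\leq k\}|.
\]
The $m$ positive levels below $T$ thus contribute to $A_2$. For $2\leq w<x$, the levels in $(\xi_{w-2},\xi_w)$ contribute to $A_w+A_{w+1}$. Two of $\xi_{w-2},\xi_{w-1},\xi_w$ come from the same progression, so this open interval has length at least $T$. It contains at least $m$ integers.

Finally, $m<T\leq b/c$ gives $mc\leq b-1$. Hence $mce\leq1+ac-e\leq ac$.
\end{proof}

The parameter $m$ can be arbitrarily large although $A_1=0$. The equation $1+ac=be$ forces the other block to compensate for this.

\begin{lemma}\label{lem:partner}
Suppose that $A$ is exceptional, and put $p=\lceil a/(e+y)\rceil$. Then $C_1=1+B_1$, and the following statements hold.
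\begin{enumerate}
\item The block $B$ is regular. Thus $B_w\leq4C_1-2$ for all $w$.
\item We have $p\leq C_1$ and $m\leq(1+y/e)p$.
\item If $e=1$, then $p-1\leq B_w\leq p$ for $1\leq w\leq y+1$.
\item If $m>2C_1+1$, then $B_w\leq2C_1+1$ for all $w$.
\item The coefficients of $[x]_zB$ in degrees $1,\ldots,d$ are at least $B_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $2\leq m\leq a/e$, we have $e\leq a/2$. For the block $B$, the role of $c$ is played by $a-e$. If $B$ were exceptional, Lemma~\ref{lem:exceptional} would give $2<a/(a-e)\leq2$. This proves (i).

In the group belonging to $B$, the interval of level $k$ has endpoints $ke/a$ and $k(e+y)/a$. The levels counted by $B$ are $1,\ldots,a-1$. For $1\leq k<p$, both endpoints lie in $(0,1)$. Hence $B_1\geq p-1$. Also $m\leq a/e\leq(e+y)p/e$, which proves (ii).

If $e=1$, the exponent belonging to level $k$ is $\lceil k(y+1)/a\rceil$ or $\lfloor k(y+1)/a\rfloor+1$. So $B_w^\pm$ counts the integers in an open or half-open interval of length $a/(y+1)$. This gives (iii).

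For (iv), take $k=2C_1+1$. Then $k<m\leq a/e$ and $k>2p\geq2a/(e+y)$. The open interval of level $k$ contains $1$ and $2$, so Lemma~\ref{lem:cosets} applies for both signs.

For (v), a level contributing to $B_1$ has $ky/a<1$, so $B_1\leq\lfloor a/y\rfloor$. For $2\leq w<y$, at least $\lfloor a/y\rfloor$ levels satisfy $w-1\leq ky/a\leq w$, and each has exponent $w$ or $w+1$. Thus $B_w+B_{w+1}\geq B_1$. Each coefficient in question is a sum of $B_w$ over $x\geq2$ consecutive indices meeting $\{1,\ldots,y+1\}$. Such a sum contains $B_1$, or $B_{y+1}=B_1$, or one of these pairs.
\end{proof}

\begin{example}[Example~\ref{ex:run}, continued]
The block $A=7z^2$ is exceptional, with $c=e=1$ and $m=7$. Here $p=C_1=2$, and Lemma~\ref{lem:partner}(ii) reads $7\leq8$. The first increment of $C$ is $9>4C_1$.
\end{example}

\section{A transfer recursion and coefficient nonnegativity}\label{sec:transfer}

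In this section $F$ is any $D$-symmetric polynomial, and $\nu=\lfloor(D+1)/2\rfloor$. For polynomials in $s$, the notation $P\preceq P'$ means that $P'-P$ has nonnegative coefficients.

\subsection{The recursion}

For $1\leq u\leq\nu$, define even polynomials $Q_u,R_u\succeq0$ by
\[
 \prod_{i=u}^{D-u}(1+is)=Q_u+Ds\,R_u.
\]
For $u<\nu$, the two outer factors have product $1+Ds+u(D-u)s^2$. Hence
\begin{equation}\label{eq:transfer}
\begin{aligned}
 Q_u&=\bigl(1+u(D-u)s^2\bigr)Q_{u+1}+D^2s^2R_{u+1},\\
 R_u&=Q_{u+1}+\bigl(1+u(D-u)s^2\bigr)R_{u+1}.
\end{aligned}
\end{equation}
Put $\overline F_\nu=F_\nu$ if $D$ is even and $\overline F_\nu=F_\nu/2$ if $D$ is odd. Define $S_u=S_u(F)$ by
\begin{equation}\label{eq:S}
 S_\nu=\overline F_\nu Q_\nu,\qquad
 S_u=F_uQ_u+(1-u^2s^2)S_{u+1}\quad(1\leq u<\nu).
\end{equation}
The polynomial $S_u$ depends linearly on $F_u,\ldots,F_\nu$.

\begin{lemma}\label{lem:reversal}
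With $t=1/s$, we have
\[
 \tfrac12D!\,s^DL_D(F)=F_0\bigl(Q_1+D^2s^2R_1\bigr)+S_1.
\]
If $\nu\geq2$, $F_0\geq\frac12$, and
\begin{equation}\label{eq:goal}
 -F_1Q_2\preceq S_2\preceq\bigl((D-1)F_1+\tfrac12D^2\bigr)Q_2+D^2F_1R_2,
\end{equation}
then $F$ is admissible.
\end{lemma}

\begin{proof}
We have $D!\,s^D\binom{t+D-w}D=\prod_{i=1-w}^{D-w}(1+is)$. The products for $w$ and $D+1-w$ differ by $s\mapsto-s$, so their mean is the even part of either one. For $w=0$ this is $Q_1+D^2s^2R_1$. For $1\leq w\leq\nu$ it is $Q_w\prod_{i=1}^{w-1}(1-i^2s^2)$. When $D$ is odd, the index $\nu$ is paired with itself. This proves the identity.

By \eqref{eq:transfer} and \eqref{eq:goal},
\[
 S_1=F_1Q_1+S_2-s^2S_2\succeq-\tfrac12D^2s^2Q_2\succeq-F_0D^2s^2R_1.
\]
The right side of the identity is therefore $\succeq F_0Q_1$. The polynomial $Q_1$ has a positive coefficient in every even degree less than $D$.
\end{proof}

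The factors $1-u^2s^2$ in \eqref{eq:S} exchange upper and lower bounds, so we carry both through the recursion. Write $\rho_u=u/(D-u)$. Note that $\rho_u\leq1$ for $u<\nu$.

\begin{lemma}\label{lem:propagation}
Let $F_2,\ldots,F_\nu$ and $\alpha_2,\ldots,\alpha_\nu$ be nonnegative. Put
\[
 \beta_\nu=\overline F_\nu,\qquad\beta_u=F_u+\rho_u\alpha_{u+1},\qquad
 \Gamma_\nu=0,\qquad\Gamma_u=\max_{u<w\leq\nu}\beta_w\qquad(2\leq u<\nu).
\]
Suppose that
\begin{equation}\label{eq:condition}
 F_u+\alpha_u\geq\max\Bigl\{\alpha_{u+1},\ \rho_u\beta_{u+1},\ \frac{u^2}{D^2}\Gamma_{u+1}\Bigr\}
 \qquad(2\leq u<\nu).
\end{equation}
Then $-\alpha_uQ_u\preceq S_u\preceq\beta_uQ_u+\Gamma_uR_u$ for $2\leq u\leq\nu$.
\end{lemma}

\begin{proof}
The case $u=\nu$ is clear, and we use downward induction. The bounds for $S_{u+1}$ give
\[
 S_u\succeq F_uQ_u-\alpha_{u+1}Q_{u+1}-u^2s^2\bigl(\beta_{u+1}Q_{u+1}+\Gamma_{u+1}R_{u+1}\bigr).
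\]
Compare the three subtracted terms with the three terms of $Q_u$ in \eqref{eq:transfer}. By \eqref{eq:condition}, their sum is $\preceq(F_u+\alpha_u)Q_u$. In the other direction,
\[
 S_u\preceq F_uQ_u+\beta_{u+1}Q_{u+1}+\Gamma_{u+1}R_{u+1}+\alpha_{u+1}u^2s^2Q_{u+1}.
\]
Now use $Q_{u+1}+R_{u+1}\preceq R_u$ and $u^2s^2Q_{u+1}\preceq\rho_uQ_u$.
\end{proof}

\begin{example}[Example~\ref{ex:run}, continued]
For $D=5$ we have $Q_3=1$, $Q_2=1+6s^2$, $Q_1=1+35s^2+24s^4$, and $R_1=2+10s^2$. The recursion for $F=C$ gives
\[
 S_3=6,\qquad S_2=17+42s^2,\qquad S_1=19+95s^2+6s^4.
\]
By Lemma~\ref{lem:reversal}, $L_5(C)=(39t^5+275t^3+286t)/120$.
\end{example}

\subsection{Sequences with bounded increments}

\begin{lemma}\label{lem:bounds}
Let $D\geq9$ and $\mu>0$. Suppose that $F_w\geq\mu$ for $2\leq w\leq\nu$.
\begin{enumerate}
\item If $F_{w+1}-F_w\leq4\mu$ for $2\leq w<\nu$, then
\[
 -\mu Q_2\preceq S_2\preceq(F_2+\mu)Q_2+(F_2+5\nu\mu)R_2.
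\]
\item If $F_2=\mu$ and $F_{w+1}-F_w\leq\mu$ for $2\leq w<\nu$, then
\[
 0\preceq S_2\preceq\mu Q_2+\nu\mu R_2.
\]
\item If in \textup{(ii)} also $F_3=\cdots=F_\nu$, then
$0\preceq S_2\preceq\frac{D-1}{D+1}\mu Q_2+\nu\mu R_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, assume $\mu=1$. Let $\delta\in\{4,1\}$ be the bound on the increments. We will choose numbers $\alpha_u$ with $\alpha_\nu=\alpha_{\nu+1}=0$ and $\alpha_{u+1}\leq1+\alpha_u$. The factors $\rho_u$ and $u^2/D^2$ in \eqref{eq:condition} are at most one, and $F_u\geq1$. So \eqref{eq:condition} follows from the inequalities
\begin{align}
 \rho_u\bigl(1+\delta+\rho_{u+1}\alpha_{u+2}\bigr)&\leq1+\alpha_u,\label{eq:near}\\
 \frac{u^2}{D^2}\bigl(1+\delta(w-u)+\alpha_{w+1}\bigr)&\leq1+\alpha_u\qquad(u<w\leq\nu),\label{eq:far}
\end{align}
for $2\leq u<\nu$. Recall that $D\geq2\nu-1$ and $\nu\geq5$.

\smallskip\noindent\emph{Part \textup{(i)}.}
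Take $\alpha_u=u-1$ for $2\leq u<\nu$. Inequality \eqref{eq:near} becomes $5+\rho_{u+1}\alpha_{u+2}\leq D-u$. If $u\geq\nu-2$, it follows from $D-u\geq(D+1)/2\geq5$. Otherwise $D\geq2u+5$, and
\[
 5+\rho_{u+1}\alpha_{u+2}\leq5+\frac{(u+1)^2}{u+4}\leq5+u\leq D-u.
\]
Since $\alpha_{w+1}\leq\nu$, inequality \eqref{eq:far} follows from
$u(5\nu+1-4u)\leq(5\nu+1)^2/16\leq D^2$.
Lemma~\ref{lem:propagation} applies with $\alpha_2=1$, $\beta_2=F_2+4/(D-2)$, and $\Gamma_2\leq F_2+5\nu$.

\smallskip\noindent\emph{Part \textup{(ii)}.}
Take $\alpha_u=\min\{\max\{u-3,0\},\nu-u\}$ for $2\leq u\leq\nu$. The parentheses in \eqref{eq:near} and \eqref{eq:far} are at most $1+\nu-u$. Both inequalities therefore hold when $\alpha_u=\nu-u$.

Assume now that $\alpha_u=\max\{u-3,0\}<\nu-u$. Since $u(\nu+1-u)\leq(D+3)^2/16\leq D^2/9$, the left side of \eqref{eq:far} is at most $u/9\leq1+\alpha_u$. For $u=2$, the left side of \eqref{eq:near} is at most $\frac27(2+\frac12)<1$. For $u=3$, the bound $\alpha_5\leq(D-9)/2$ shows that it is at most
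\[
 \frac3{D-3}\Bigl(2+\frac{2(D-9)}{D-4}\Bigr)=1-\frac{(D-9)(D-10)}{(D-3)(D-4)}\leq1.
\]
For $u\geq4$ we have $\nu\geq2u-2$, so $D\geq4u-5$ and $\rho_u\leq4/7$. Moreover,
\[
 \alpha_{u+2}\leq\tfrac12(D-2u-3),\qquad(D-u-1)^2\geq4(u+2)(D-2u-3),
\]
and hence $\rho_u\rho_{u+1}\alpha_{u+2}\leq u/8$. The left side of \eqref{eq:near} is at most $\frac87+\frac u8\leq u-2$. Lemma~\ref{lem:propagation} applies with $\alpha_2=0$, $\beta_2=1$, and $\Gamma_2\leq\nu$.

\smallskip\noindent\emph{Part \textup{(iii)}.}
For the sequence with all terms equal to one,
\[
 (D+1)S_u=(D+1-u)Q_u+DR_u.
\]
This holds at $u=\nu$, where $(Q_\nu,R_\nu)$ is $(1,0)$ for odd $D$ and $(1,\frac12)$ for even $D$. Substituting \eqref{eq:transfer} into \eqref{eq:S} gives the step from $u+1$ to $u$. By linearity, the given sequence has
\[
 S_2=\Bigl(1-\frac{2F_3}{D+1}\Bigr)Q_2+\frac{DF_3}{D+1}R_2.
\]
The claim follows from $1\leq F_3\leq2$.
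\end{proof}

\subsection{Slope criteria}

\begin{proposition}\label{prop:slope}
Let $F$ be $D$-symmetric with $F_0\geq\frac12$ and slope at most $\Lambda$.
\begin{enumerate}
\item If $D\geq9$ and $\Lambda\leq4$, then $F$ is admissible.
\item Suppose that $D\leq5$ and $\Lambda\leq7$, or that $6\leq D\leq8$ and $\Lambda\leq9$. Then $[t^k]L_D(F)>0$ for $2\leq k\leq D$ with $k\equiv D\pmod2$.
\item If $\Lambda\leq2$, then $F$ is admissible for every $D\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), apply Lemma~\ref{lem:bounds}(i) with $\mu=F_1$. As $F_2\leq5F_1$ and $5(\nu+1)\leq D^2$, we obtain \eqref{eq:goal}.

Let $D\leq8$. The leading coefficient is positive because the coefficients of $F$ are. Fix $k$ with $1\leq k<D$ and $k\equiv D\pmod2$. For $1\leq w\leq\nu$, let $\pi_w$ be the coefficient of $t^k$ in $\prod_{i=1-w}^{D-w}(t+i)$, halved when $w=(D+1)/2$. The terms $w=0$ and $w=D+1$ contribute positively to $L_D(F)$. Also $F_1\leq F_w\leq(1+\Lambda(w-1))F_1$ for $1\leq w\leq\nu$. Thus
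\[
 \tfrac12D!\,[t^k]L_D(F)>\sum_{w=1}^\nu\pi_wF_w\geq(\Sigma-\Lambda\Sigma')F_1,
 \qquad\Sigma=\sum_w\pi_w,\quad\Sigma'=\sum_{\pi_w<0}(w-1)|\pi_w|.
\]
Expanding the products gives the following values.
\[
\begin{array}{cclrr}
\toprule
D&k&(\pi_1,\ldots,\pi_\nu)&\Sigma&\Sigma'\\
\midrule
4&2&(11,\,-1)&10&1\\
5&3&(35,\,5,\,-5/2)&75/2&5\\
6&4&(85,\,25,\,-5)&105&10\\
6&2&(274,\,-26,\,4)&252&26\\
7&5&(175,\,70,\,7,\,-7)&245&21\\
7&3&(1624,\,49,\,-56,\,49/2)&3283/2&112\\
8&6&(322,\,154,\,42,\,-14)&504&42\\
8&4&(6769,\,889,\,-231,\,49)&7476&462\\
8&2&(13068,\,-1044,\,188,\,-36)&12176&1152\\
\midrule
3&1&(2,\,-1/2)&3/2&1/2\\
5&1&(24,\,-6,\,2)&20&6\\
7&1&(720,\,-120,\,48,\,-18)&630&174\\
\bottomrule
\end{array}
\]
The first nine rows prove (ii). Together with (i) and the last three rows, they prove (iii).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We return to the polynomial $C$ in \eqref{eq:C} and take $D=d$. If a block is exceptional, we name the entries of $q$ so that it is $A$. We then use the numbers $m,e,p$ of Lemmas~\ref{lem:exceptional} and~\ref{lem:partner}. Note that $y\leq d-2$ in this case.

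\subsection{Dimension at least nine}

\begin{proposition}\label{prop:large}
If $d\geq9$, then $C$ is admissible.
\end{proposition}

\begin{proof}
If both blocks are regular, then $C$ has slope at most $4$. If $A$ is exceptional and $y=1$, then $B=B_1(z+z^2)$ and $m\leq2C_1$, so $A_w+B_w\leq3C_1$. Proposition~\ref{prop:slope}(i) covers both cases. We may therefore assume that $A$ is exceptional and $y\geq2$.

\smallskip\noindent\emph{Splitting off the exceptional block.}
Define
\[
 \widehat A(z)=\sum_w\min\{A_w,m\}z^w,\qquad E=[y]_z\widehat A,\qquad M=C-E.
\]
Both $E$ and $M$ are $d$-symmetric. We have $E_1=0$ and $E_2=m$, and the increments of $E$ are at most $m$. For $2\leq w\leq d-1$, the coefficient $E_w$ is a sum of $\widehat A_i$ over $y\geq2$ consecutive indices meeting $\{2,\ldots,x\}$. These indices include $2$, or $x$, or two consecutive elements of $\{2,\ldots,x\}$. Lemma~\ref{lem:exceptional} and \eqref{eq:symmetry} give $E_w\geq m$.

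The coefficients of $A-\widehat A$ lie in $[0,1]$. By Lemma~\ref{lem:partner}(v), we have $M_1=C_1$ and
\begin{equation}\label{eq:M}
 C_1\leq M_{w+1}\leq M_w+1+B_{w+1}\qquad(1\leq w<d).
\end{equation}
We will show in each case that
\begin{equation}\label{eq:target}
 -C_1Q_2\preceq S_2(C)\preceq\bigl((d-1)C_1+5\bigr)Q_2+\bigl(5(\nu+1)+\nu(d+1)\bigr)C_1R_2.
\end{equation}
This implies \eqref{eq:goal}, because $5+(d+1)(d+6)/2\leq d^2$ for $d\geq9$.

\smallskip\noindent\emph{The case $e\geq2$.}
Here $m\leq(1+y/2)C_1\leq dC_1/2$. By \eqref{eq:M} and Lemma~\ref{lem:partner}(i), the increments of $M$ are at most $4C_1$. In particular $M_2\leq5C_1$. Lemma~\ref{lem:bounds} gives
\begin{align*}
 -C_1Q_2&\preceq S_2(M)\preceq(M_2+C_1)Q_2+5(\nu+1)C_1R_2,\\
 0&\preceq S_2(E)\preceq m'Q_2+\nu mR_2,
\end{align*}
where $m'=m$ for $x\geq3$. For $x=2$ the coefficients $E_2,\ldots,E_\nu$ are equal, and we take $m'=\frac{d-1}{d+1}m$. In both cases $m'\leq\frac{d-1}2C_1$.

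If $m\leq2C_1+1$, then $M_2+C_1+m'\leq8C_1+1$. Otherwise Lemma~\ref{lem:partner}(iv) gives $M_2\leq3C_1+2$, and
\[
 M_2+C_1+m'\leq\Bigl(4+\frac{d-1}2\Bigr)C_1+2.
\]
Since $d\geq9$, adding the bounds for $M$ and $E$ proves \eqref{eq:target}.

\smallskip\noindent\emph{The case $e=1$.}
Now we also move the constant part of $B$ into $E$. Put
\[
 E'=E+(p-1)z[x]_z[y+1]_z,\qquad M'=C-E'.
\]
By Lemma~\ref{lem:partner}(iii), the coefficients of $B-(p-1)z[y+1]_z$ lie in $[0,1]$. So $M'_1\leq2$, and in degrees $1,\ldots,d$ the coefficients of $M'$ are at least $1$, with increments at most $2$. Lemma~\ref{lem:bounds}(i) with $\mu=1$ gives
\[
 -Q_2\preceq S_2(M')\preceq5Q_2+5(\nu+1)R_2.
\]
For $1\leq w\leq\nu$, the coefficient of $z^w$ in $z[x]_z[y+1]_z$ is $\min\{w,x,y+1\}$. Hence $E'$ satisfies the hypotheses of Lemma~\ref{lem:bounds}(ii) with
\[
 \mu=m+2(p-1)\leq(y+3)C_1\leq(d+1)C_1.
\]
If $x\geq4$, then $\mu\leq(d-1)C_1$. If $x\leq3$, then $\nu\leq y+1$, so $E'_3=\cdots=E'_\nu$ and Lemma~\ref{lem:bounds}(iii) applies. Either way,
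\[
 0\preceq S_2(E')\preceq(d-1)C_1Q_2+\nu(d+1)C_1R_2.
\]
Since $C_1\geq1$, adding the two bounds proves \eqref{eq:target}.
\end{proof}

\subsection{Dimension at most eight}

\begin{proposition}\label{prop:small}
If $2\leq d\leq8$, then $C$ is admissible.
\end{proposition}

\begin{proof}
\emph{Degrees at least two.}
If both blocks are regular, the slope of $C$ is at most $4$. If $A$ is exceptional, Lemmas~\ref{lem:exceptional} and~\ref{lem:partner} give
\[
 A_w+B_w\leq
 \begin{cases}
 (y+2)C_1+1\leq(d+1)C_1,&e=1,\\
 (5+y/2)C_1\leq(4+d/2)C_1,&e\geq2.
 \end{cases}
\]
So Proposition~\ref{prop:slope}(ii) always applies. Only the linear coefficient for $d\in\{3,5,7\}$ remains.

\smallskip\noindent\emph{A formula for the linear coefficient.}
Let $d$ be odd and $H_d=1+\frac12+\cdots+\frac1d$. Put
\[
 \phi_w=\frac{(-1)^{w-1}}{\binom d{w-1}}\quad(1\leq w\leq d+1),\qquad\phi(A)=\sum_w\phi_wA_w.
\]
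For $1\leq w\leq d$,
\[
 [t]\binom{t+d-w}d=(-1)^{w-1}\frac{(w-1)!\,(d-w)!}{d!}=\frac{\phi_w-\phi_{w+1}}{d+1}.
\]
For $w=0$ and $w=d+1$, this coefficient is $H_d$. By telescoping, $[y]_zA$ contributes $\frac1{d+1}\sum_wA_w(\phi_w-\phi_{w+y})$. The symmetry \eqref{eq:symmetry} and the relation $\phi_{d+2-w}=-\phi_w$ turn this into $\frac2{d+1}\phi(A)$. Therefore
\begin{equation}\label{eq:linear}
 [t]L_d(C)=H_d+\frac2{d+1}\bigl(g+\phi(A)+\phi(B)\bigr).
\end{equation}
Since $H_d>4/(d+1)$ for $d\geq3$, it suffices to show that $g+\phi(A)+\phi(B)\geq-2$.

In $\phi(A)$, combine the terms $w$ and $x+2-w$. Keep the term in $A_1$, discard the other positive terms, and bound the negative ones by the largest coefficient. This gives
\[
 \phi(A)\geq\sigma_xA_1-\tau_x\max_wA_w,\qquad\phi(B)\geq\sigma_yB_1-\tau_y\max_wB_w,
\]
where the pairs $(\sigma_i,\tau_i)$ are as follows, in the indicated units.
\[
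\begin{array}{cccccccc}
\toprule
d&\text{unit}&i=1&i=2&i=3&i=4&i=5&i=6\\
\midrule
3&1/3&(2,0)&(4,1)\\
5&1/10&(8,0)&(11,2)&(9,1)&(12,3)\\
7&1/105&(90,0)&(110,15)&(102,10)&(108,18)&(100,12)&(120,23)\\
\bottomrule
\end{array}
\]
In every case $4\tau_i\leq\sigma_i\leq\frac43$ and $\tau_x+\tau_y\leq\frac13$. If both blocks are regular, then
\[
 g+\phi(A)+\phi(B)\geq g-2g(\tau_x+\tau_y)>0.
\]

\smallskip\noindent\emph{An exceptional block.}
Now $g=1$, $A_1=0$, and $B_1=C_1-1$. By Lemmas~\ref{lem:exceptional} and~\ref{lem:partner}, we have $A_w\leq\kappa C_1+2$ and $B_w\leq\lambda C_1+1$, where
\[
 (\kappa,\lambda)=
 \begin{cases}
 (y+1,\,1),&e=1,\\
 (1+y/2,\,2),&e\geq2,\ m>2C_1+1,\\
 (2,\,4),&e\geq2,\ m\leq2C_1+1.
 \end{cases}
\]
Since $1-\sigma_y-\tau_y-2\tau_x\geq-1$, we obtain
\begin{equation}\label{eq:last}
 1+\phi(A)+\phi(B)\geq(\sigma_y-\kappa\tau_x-\lambda\tau_y)C_1-1.
\end{equation}
In the same units as above, the maxima over the three pairs $(\kappa,\lambda)$ are as follows.
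\[
\begin{array}{c|c|ccc|ccccc}
d&3&5&5&5&7&7&7&7&7\\
x&2&2&3&4&2&3&4&5&6\\ \hline
\max(\kappa\tau_x+\lambda\tau_y)&2&9&10&6&102&92&82&84&46\\
\sigma_y&2&9&11&8&100&108&102&110&90
\end{array}
\]
For $(d,x)=(7,2)$, the two pairs with $e\geq2$ give at most $78$. So the coefficient of $C_1$ in \eqref{eq:last} is nonnegative unless $(d,x,e)=(7,2,1)$, where it equals $-2/105$. In that case the exact value is $105\,\phi(B)=100B_1-12B_2+2B_3$, and our estimate discarded the last term. Lemma~\ref{lem:partner}(iii) gives $B_3\geq B_1-1=C_1-2$. Restoring this term shows that the left side of \eqref{eq:last} is at least $-1-4/105$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $d=1$ the Ehrhart polynomial is $(q_1+1)t+1$. For $d\geq2$, permute the coordinates so that $q=(a^x,b^y)$ with $x,y\geq1$, allowing $a=b$. Proposition~\ref{prop:parity} writes the Ehrhart polynomial as $L_d(C)+\frac12L_{d-1}(\widetilde C)$, and the two summands have opposite parity. The polynomial $\widetilde C$ has constant term $1$ and slope at most $2$, so it is admissible by Proposition~\ref{prop:slope}(iii). The polynomial $C$ is admissible by Propositions~\ref{prop:large} and~\ref{prop:small}. Hence the coefficients of $t,\ldots,t^d$ are positive. The constant term is $1$.
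\end{proof}

\begin{example}[Example~\ref{ex:run}, continued]
Here $L_4(\widetilde C)=\binom{t+5}5-\binom{t-1}5$, and therefore
\[
 \ehr_{\Dq}(t)=\frac{13}{40}t^5+\frac18t^4+\frac{55}{24}t^3+\frac{15}8t^2+\frac{143}{60}t+1.
\]
Formula \eqref{eq:linear} gives the same linear coefficient, since $\phi(A)=-\frac75$ and $\phi(B)=\frac7{10}$.
\end{example}

\begin{remark}\label{rem:tight}
The compensation between the two blocks can be exact. Let $d\geq3$ be odd, and let $q$ have two entries $a$ and $d-2$ entries $a+1$. Replacing $a$ by $a+d-1$ adds $(d-1)z^2$ to $A$ and $z[d-1]_z$ to $B$. This changes $\phi(A)$ by $-(d-1)/d$ and $\phi(B)$ by $(d-1)/d$. By \eqref{eq:linear}, the linear Ehrhart coefficient is periodic in $a$, while the volume tends to infinity.
\end{remark}

\begin{remark}\label{rem:three}
The number of distinct entries in Theorem~\ref{thm:main} cannot be increased. For $q=(7,8,9)$, formula \eqref{eq:bds} gives $h^*(z)=1+2z+20z^2+2z^3$, and so
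\[
 \ehr_{\Dq}(t)=\frac{25}6t^3+t^2-\frac16t+1.
\]
\end{remark}

\end{document}
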